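\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Integral multiples on Mordell curves]{Integral multiples of points on Mordell curves:\\ a $2$-adic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghadermarzi proved that a point $P$ of infinite order on a Mordell curve $y^2=x^3+B$, with $B$ sixth-power-free, has at most three integral multiples $[n]P$ with $n>1$. We give a short elementary proof, which uses no heights, linear forms in logarithms, Thue equations or machine computation. The main step is a $2$-adic interpolation argument for the division polynomials. It also shows that $[n]P$ is integral for at most one $n\ge 5$.
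\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, a point of infinite order on an elliptic curve over $\Q$ has only finitely many integral multiples. On quasi-minimal models their number should be bounded by an absolute constant, as a special case of a conjecture of Lang \cite[p.~140]{Lang}. This follows from Szpiro's conjecture by work of Hindry and Silverman \cite{HS}, and Silverman \cite{SilQ} proved it for curves with integral $j$-invariant. The explicit bound of Gross and Silverman \cite{GS} for such curves is about $3.3\cdot10^{33}$.

Small bounds have come from division polynomials. Ingram \cite{Ing} combined them with linear forms in elliptic logarithms and a gap principle. He showed that $[n]P$ is integral for at most one $n$ beyond a constant depending on the Tamagawa numbers, and Stange \cite{Sta} gave a version depending on a ratio of heights. Ghadermarzi \cite{Gh} carried out Ingram's method for the Mordell curves
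\[
E_B: y^2=x^3+B
\]
and found the sharp bound, Theorem \ref{main3} below. His proof uses the height estimates of Voutier and Yabuta \cite{VY}, David's lower bound for linear forms \cite{Dav}, the machine solution of Thue equations, and the tables of integral points in \cite{BG}.

In this paper we prove that bound directly from the standard identities for division polynomials. Every calculation can be done by hand. Throughout, $B$ is a sixth-power-free integer, which is to say that the model $E_B$ is \emph{quasi-minimal}.

Section \ref{sec3} deals with the positive integers $n$ divisible by $2$ or $3$. The following statement is contained in \cite[Theorem 1.1]{Gh}.

\begin{theorem}\label{main1}
Let $P$ be an integral point of infinite order on $E_B$. If $[n]P$ is integral and $\gcd(n,6)>1$, then $n\in\{2,3,4\}$. The points $[2]P$, $[3]P$, $[4]P$ are all integral exactly when $P$ is $(4,\pm12)$ on $E_{80}$, $(84,\pm756)$ on $E_{-21168}$, or $(60,\pm450)$ on $E_{-13500}$.
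\end{theorem}

In Section \ref{sec4} we treat all the remaining $n$ at once. The result strengthens \cite[Theorem 1.2]{Gh}, which has $29$ in place of $5$.

\begin{theorem}\label{main2}
Let $P$ be an integral point of infinite order on $E_B$. There is at most one $n\ge5$ for which $[n]P$ is integral, and such an $n$ is prime.
\end{theorem}

These two theorems leave only three curves to examine. We do this in Section \ref{sec5} and obtain the main result.

\begin{theorem}[{Ghadermarzi \cite[Theorem 1.3]{Gh}}]\label{main3}
An integral point $P$ of infinite order on $E_B$ has at most three integral multiples $[n]P$ with $n>1$. The points listed in Theorem \ref{main1} have exactly three.
\end{theorem}

The idea behind Theorem \ref{main2} is as follows. We rescale the values $\psi_n(P)$ of the division polynomials to a sequence $W_n$ such that $W_n=\pm1$ whenever $n$ is prime to $6$ and $[n]P$ is integral. For $h=4$ or $h=6$, depending on $P$, the $2$-adic logarithm of $W_{1+hk}$ is very close to a non-zero polynomial in $k$ of degree at most two. It therefore has at most two zeros, and one of them is $k=0$.

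This is an instance of Skolem's $p$-adic method, with Newton's interpolation formula in place of Strassman's theorem. The use of iterated differences is as in Poonen's note \cite{Poo}. Detecting integral points in rank one as zeros of a $p$-adic function of this kind is the principle of quadratic Chabauty, due to Kim; see \cite{BBM} and, for the formulation with sigma functions, \cite{Bia}. The $p$-adic behaviour of $\psi_n(P)$ at good primes is studied in \cite{SilP,KK}. What we add is an estimate at the prime $2$ that is uniform in $B$ and $P$.

The last section is not needed for the three theorems. It recovers the rest of \cite[Theorem 1.1]{Gh} and the application to torsion-free curves of rank $1$.

\section{Preliminaries}\label{sec2}

From now on $P=(x,y)$ is an integral point of infinite order on $E_B$, so $xy\neq0$. We write $x_n=x([n]P)$, and $\psi_n=\psi_n(P)$ for the value of the $n$th division polynomial, with $\psi_0=0$ and $\psi_{-n}=-\psi_n$. For $n\ne0$ this is a non-zero integer. The kernel of reduction modulo a prime is a group, so if $[n]P$ is integral, then so is $[k]P$ for every divisor $k$ of $n$. We use this without comment.

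We recall the standard formulas; see \cite[Exercise III.3.7]{Sil} and \cite[Appendix I]{MT}. One has $\psi_1=1$, $\psi_2=2y$, $\psi_3=3x(x^3+4B)$, $\psi_4=4y(x^6+20Bx^3-8B^2)$, and
\begin{gather}
\psi_{2k+1}=\psi_{k+2}\psi_k^3-\psi_{k-1}\psi_{k+1}^3,\qquad
\psi_2\psi_{2k}=\psi_k(\psi_{k+2}\psi_{k-1}^2-\psi_{k-2}\psi_{k+1}^2),\label{double}\\
\psi_{n+r}\psi_{n-r}=\psi_n^2\psi_r^2\,(x_r-x_n)=\psi_{n+1}\psi_{n-1}\psi_r^2-\psi_{r+1}\psi_{r-1}\psi_n^2,\label{rec}\\
\psi_{rn}=\psi_n^{r^2}\,\psi_r([n]P).\label{chain}
\end{gather}
By induction from \eqref{double}, $\psi_n$ is a polynomial over $\Z$ in $\psi_2$, $\psi_3$, $\psi_4/\psi_2$, divisible by $\psi_2$ when $n$ is even. It is homogeneous of weight $n^2-1$ if these three quantities are given the weights $3$, $8$, $12$.

Put
\[
\xi=\frac{3x^3}{4y^2},\qquad \eta=1-\xi,\qquad \rho=9\xi\eta^3,\qquad c=1-6\xi\eta .
\]
The first few terms then read
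\begin{equation}\label{small}
\begin{gathered}
\psi_3=3x\eta\,\psi_2^2,\qquad \psi_3^3=\rho\,\psi_2^8,\qquad \psi_4=-c\,\psi_2^5,\qquad \psi_5=-(c+\rho)\psi_2^8,\\
\psi_6=-(c^2+c+\rho)\psi_2^9\psi_3,\qquad \psi_7=(c^3-c\rho-\rho^2)\psi_2^{16}.
\end{gathered}
\end{equation}
The number $\xi$ determines $B$ and $\pm P$. Indeed, another triple $(x',y',B')$ with the same $\xi$ equals $(u^2x,u^3y,u^6B)$ with $u=xy'/(x'y)$, and $u=\pm1$ if $B'$ is sixth-power-free.

The valuations of $\psi_n$ are known in great generality \cite{Ward,Ayad,CH,Sta}. We prove the little that we need. Fix a prime $p$ with valuation $v$, and put
\[
\mu=\mu_p=\min\Bigl\{\frac{v(\psi_2)}3,\frac{v(\psi_3)}8\Bigr\},\qquad w_n=v(\psi_n)-(n^2-1)\mu .
\]
Then $\min\{w_2,w_3\}=0$ and $3w_3-8w_2=v(\rho)$. Also, by \eqref{rec} with $r=1$,
\begin{equation}\label{vx}
v(x-x_n)=2\mu+w_{n+1}+w_{n-1}-2w_n .
\end{equation}
We say that $p$ has \emph{type $2$} if $w_2>0$, has \emph{type $3$} if $w_3>0$, and is \emph{neutral} otherwise.

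\begin{lemma}\label{types}
\begin{enumerate}
\item[(a)] The prime $p$ has type $2$ if and only if $v(\xi)<0$. In that case $4w_2=-v(3\xi^2)$, $w_4=w_2+v(2)$ and $4\mu=v(3x^2)$.
\item[(b)] If $p$ is neutral, then $p\ge5$ and $\mu=0$.
\item[(c)] We have $0\le\mu\le1$, and $\mu<1$ if $p$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v(\xi)\ge0$, then $v(\rho)\ge0$ and $w_2=0$. If $v(\xi)<0$, then $v(\eta)=v(\xi)$, so $v(\rho)=2v(3\xi^2)<0$ and $v(c)=v(6\xi^2)$. Hence $4w_2=-v(3\xi^2)$ and $w_4=5w_2+v(c)=w_2+v(2)$. Moreover $8\mu=v(\psi_3)=v(3x\xi\psi_2^2)=v(9x^4)$.

(b) Here $v(\xi)\ge0$ and $v(9\xi\eta^3)=0$. So $3$, $\xi$ and $1-\xi$ are units, and $p\ge5$. Then $v(x^3)=v(y^2)$ is a multiple of $6$ not exceeding $v(B)$, so it is $0$.

(c) This is clear if $v(y)\le2$. If $v(y)\ge3$, then $v(x^3)=v(B)\le3$, and $\psi_3=3x(y^2+3B)$ has valuation at most $6$.
\end{proof}

\begin{lemma}\label{pattern}
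We have $w_n\ge0$ for all $n$. If $p$ has type $r$, then $w_n=0$ for $r\nmid n$, while $w_n>0$ and $w_n\ge\mu$ for $r\mid n$.
\end{lemma}

\begin{proof}
We have $w_4\ge w_2$. In type $2$ this is Lemma \ref{types}(a), and otherwise $w_2=0$ and $w_4=v(c)\ge0$. Thus $v(\psi_4/\psi_2)\ge12\mu$, and $w_n\ge0$ by homogeneity.

Let $p$ have type $r$. Then $w_{r-1}=w_{r+1}=0$; for $r=3$, note that $v(\rho)>0$ forces $v(6\xi\eta)>0$, so that $c$ is a unit. Since $w_r>0$, \eqref{rec} shows that $w_n=0$ implies $w_{n+r}=w_{n-r}=0$. Starting from $n=\pm1$, we get $w_n=0$ for all $n$ prime to $r$. If $w_n=0$ for a multiple $n$ of $r$, we get $w_r=0$, which is false.

Finally, $r^2\mu\in\Z$, by Lemma \ref{types}(a) if $r=2$ and because $3\mu=v(\psi_2)$ if $r=3$. So for a non-zero multiple $n$ of $r$, the number $w_n-\mu=v(\psi_n)-n^2\mu$ is an integer. It exceeds $-1$ by Lemma \ref{types}(c).
\end{proof}

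Define positive integers $\alpha,\gamma$ and real numbers $\lambda$, $W_n$ by
\[
\alpha=\prod_{p\text{ of type }2}p^{4\mu_p},\qquad
\gamma=\prod_{p\text{ of type }3}p^{3\mu_p},\qquad
\lambda=\alpha^{1/4}\gamma^{1/3},\qquad W_n=\frac{\psi_n}{\lambda^{n^2-1}} .
\]
Thus $|W_n|$ is the product of $p^{w_n}$ over all primes $p$.

\begin{proposition}\label{integral}
Let $n\ge1$ and suppose that $[n]P$ is integral. Then $w_n=\mu$ at the primes whose type divides $n$, and $w_n=0$ at all other primes. In particular, $|W_n|$ equals $1$, $\alpha^{1/4}$ or $\gamma^{1/3}$ when $\gcd(n,6)$ is $1$, $2$ or $3$ respectively.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. By \eqref{vx}, $2w_n\le2\mu+w_{n+1}+w_{n-1}$. With Lemma \ref{pattern}, this settles the primes of type $2$ or $3$. If a neutral prime $p$ divides $\psi_n$, the same inequality shows that it divides two consecutive terms $\psi_{k+1},\psi_{k+2}$. As $p\nmid\psi_3$, \eqref{rec} with $r=2$ gives $p\mid\psi_k$. Descending, we reach $p\mid\psi_1$, which is absurd.
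\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

A positive integer $n\notin\{2,3,4\}$ with $\gcd(n,6)>1$ is divisible by $6$, $8$, $9$, $2m$ or $3m$, where $m>1$ is prime to $6$. We exclude these five cases, and then determine the points with $[3]P$ and $[4]P$ integral.

\subsection{$n=2m$}
The comparison of ordinates in the next proof is used for $n=8$ in \cite[Section 3.1]{Gh}.

\begin{lemma}\label{2m}
The point $[8]P$ is not integral, and neither is $[2m]P$ for any $m>1$ prime to $6$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $2y([k]P)=\lambda^3W_{2k}/W_k^4$. So Proposition \ref{integral} gives $|y([4]P)|=|y([2]P)|$ if $[8]P$ is integral, and $|y([m]P)|=|y|$ if $[2m]P$ is integral. Two rational points of $E_B$ with the same $|y|$ are equal or opposite, so $P$ would have finite order.
\end{proof}

\subsection{$n=3m$}

\begin{lemma}\label{3m}
The point $[3m]P$ is not integral for any $m>1$ prime to $6$.
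\end{lemma}

\begin{proof}
Suppose that it is, and let $\Psi(X)=3X^4+12BX$. By \eqref{chain} and Proposition \ref{integral}, $\Psi(x_m)=\lambda^8W_{3m}/W_m^9=\pm\Psi(x)$. With $\delta=x_m-x$ we have
\[
\Psi(x_m)-\Psi(x)=3\psi_2^2\delta+18x^2\delta^2+12x\delta^3+3\delta^4 .
\]
Take $p=3$. Since $3$ divides $m+1$ or $m-1$, and $w_3$ is $0$ in type $2$ and $\mu$ in type $3$, \eqref{vx} and Lemma \ref{pattern} give $v(\delta)\ge2\mu+w_3$. Also $v(x)\ge2\mu-\frac12$, by Lemma \ref{types}(a) in type $2$ and because $3x^3=\xi\psi_2^2$ in type $3$. So each term on the right has valuation greater than $8\mu+w_3=v(\Psi(x))$. This rules out the minus sign, and $\Psi(x_m)=\Psi(x)$. But $\Psi'(X)=12(X^3+B)$, so $\Psi$ is strictly increasing on the half-line $X^3+B\ge0$. Hence $x_m=x$, a contradiction.
\end{proof}

For the remaining cases put
\[
s=\frac2\eta,\qquad t_n=\frac{x_n^3}{4B},\qquad\text{so that}\qquad t_1=\frac{s-2}{8-s},\qquad \frac{6}{t_1+1}=8-s .
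\]
From \eqref{rec} and \eqref{small},
\begin{equation}\label{x2x3}
\frac{x_2}{x}=1-3\eta=\frac{s-6}{s},\qquad
\frac{x_3}{x}=1+\frac{c}{3\xi\eta^2}=\frac{s^3-12s^2+36s-24}{12(s-2)} .
\end{equation}
Note that $s\notin\{0,2,6,8\}$, since $y$, $x$, $x_2$ and $B$ are non-zero. The next lemma is a weak form of the conditions in \cite[Table 1]{Gh}.

\begin{lemma}\label{sint}
If $[3]P$ is integral, then $s\in\Z$. More generally, if $[3n]P$ is integral, then $6/(t_n+1)\in\Z$.
\end{lemma}

\begin{proof}
A prime $p$ with $v(\eta)>0$ has type $3$, and $v(\eta)\le v(\rho)/3=w_3=\mu$. By Lemma \ref{types}(c), $p=2$ and $v(\eta)=1$. So $s\in\Z$. For the second statement, apply the first to $[n]P$.
\end{proof}

\begin{lemma}\label{69}
The points $[6]P$ and $[9]P$ are not integral.
\end{lemma}

\begin{proof}
In either case $s$ would be an integer. If $[6]P$ is integral, then by \eqref{x2x3}
\[
\frac6{t_2+1}=\frac{(s-8)s^3}{2\bigl(s(s-6)^2-36\bigr)}
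\]
is an integer. So $s=2k$ is even, and $D=2k(k-3)^2-9$ divides $2(k-4)k^3$. As $D$ is odd and $D\equiv-1\pmod{k-4}$, it divides $k^3$. Hence $3$ is its only possible prime factor, and $D\equiv-9\pmod{27}$ if $3\mid k$. Thus $D\mid9$, which forces $0\le k\le4$. The value $k=2$ gives $D=-5$, and the others give $s\in\{0,2,6,8\}$.

Now suppose that $[9]P$ is integral. Then the numerator of $t_3+1$ divides $6$, and so $|t_3|\le7$. By \eqref{x2x3},
\[
t_3=\frac{(8-M)^3}{1728M},\qquad\text{where } M=(8-s)(s-2)^2 .
\]
If $s\le-2$ or $s\ge10$, then $|M|\ge128$ and $|t_3|\ge120^3/(1728\cdot128)>7$. For $s=-1,1,3,4,5,7,9$, the values of $t_3+1$ in lowest terms are
\[
-\frac{249049}{139968},\quad\frac{12097}{12096},\quad\frac{321}{320},\quad\frac{53}{54},\quad\frac{39797}{46656},\quad\frac{38287}{43200},\quad-\frac{3723}{3136},
\]
and no numerator divides $6$.
\end{proof}

\subsection{Points with three integral multiples $[n]P$, $2\le n\le4$}\label{sec33}

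Suppose that $[3]P$ and $[4]P$ are integral. By Proposition \ref{integral}, $w_4=w_2$ at every prime. By Lemma \ref{types}(a), $\xi$ and $\eta$ are therefore $2$-integral, so the integer $s$ is not divisible by $4$. Moreover
\[
|c|=\Bigl|\frac{W_4}{W_2^5}\Bigr|=\frac1\alpha,\qquad c=\frac{(s-6)^2-12}{s^2}.
\]
So $D=(s-6)^2-12$ divides $s^2$, and each of its prime factors divides $24$. Since $12$ is not a square modulo $9$ or $16$, in fact $D\mid24$. Hence $|s-6|\in\{0,2,3,4,6\}$, and we are left with $s\in\{3,9,10\}$.

These values belong to the points in Table \ref{tab1}, and $s$ determines $B$ and $\pm P$. The table shows that $[2]P$, $[3]P$, $[4]P$ are indeed integral. It also shows that these points $P$ have infinite order, because the rational torsion subgroup of a Mordell curve has order dividing $6$ \cite[Theorem 5.3]{Kna}. With Lemmas \ref{2m}, \ref{3m} and \ref{69}, this proves Theorem \ref{main1}. \qed

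\begin{table}[ht]
\caption{The points with $[2]P$, $[3]P$ and $[4]P$ integral.}\label{tab1}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$s$ & $B$ & $P$ & $x_2,\ x_3,\ x_4$ & $c$ & $\rho$ & $\alpha$\\
\hline
$3$ & $80$ & $(4,\pm12)$ & $-4,\ 1,\ 44$ & $-1/3$ & $8/9$ & $3$\\
$9$ & $-21168$ & $(84,\pm756)$ & $28,\ 57,\ 1708$ & $-1/27$ & $56/729$ & $27$\\
$10$ & $-13500$ & $(60,\pm450)$ & $24,\ 85,\ 2256$ & $1/25$ & $36/625$ & $25$\\
\hline
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{main2}}\label{sec4}

In this section $v$, $\mu$ and $w_n$ refer to the prime $2$. By Lemma \ref{types}(b) it has a type $r\in\{2,3\}$. We put
\[
h=2r,\qquad d=3w_h+w_2 .
\]
Let $\log\colon\Z_2^\times\to4\Z_2$ be the $2$-adic logarithm. It is a homomorphism with kernel $\{\pm1\}$, and $v(\log z)=v(z-1)+v(z+1)-1$. For $n\equiv1\pmod h$, the number $W_n^3$ is rational, and it is a $2$-adic unit by Lemma \ref{pattern}. So we may define
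\[
F(k)=\tfrac13\log\bigl(W_{1+hk}^3\bigr)\qquad(k\in\Z).
\]
Every $n$ prime to $6$ is $\pm(1+hk)$ for a unique $k$. If $[n]P$ is integral, then $F(k)=0$ by Proposition \ref{integral}. In particular $F(0)=0$. We will show that $F$ has at most two zeros. The first step is to see that $F$ is not too small.

\begin{lemma}\label{notsmall}
The number $d$ is an integer, and $d\ge5$, $w_h\ge\frac32$, $w_h\ge w_2+1$. At least one of $F(1)$ and $F(-1)$ is not divisible by $2^{d-1}$.
\end{lemma}

\begin{proof}
Let $r=2$. By Lemma \ref{types}(a), $w_2=-v(\xi)/2\ge\frac12$ and $w_4=w_2+1$, so $d=4w_2+3\ge5$. Put $z=\psi_5/\psi_3^3$, so that $\log z=F(1)-3F(-1)$. Then $z+1=\psi_4\psi_2^3/\psi_3^3$ has valuation $4w_2+1=d-2\ge3$. Hence $v(z-1)=1$ and $v(\log z)=d-2$.

Let $r=3$. Then $\xi,\eta\in\Z_2$, $\rho$ is even, and $c\equiv1\pmod4$. Put $e=v(c^2+c+\rho)$. We have $e\ge1$, and $e\ge2$ if $v(\rho)=1$. By \eqref{small}, $d=3w_6=v(\rho)+3e\ge5$, which also gives the bounds on $w_6$. Put $z=\psi_7/\psi_5^2$, so that $\log z=F(1)-2F(-1)$. By \eqref{small},
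\[
(c+\rho)^2(z+1)=c(c^2+c+\rho),\qquad (c+\rho)^2(z-1)=-6\xi\eta c^2-\rho(3c+2\rho).
\]
The last two terms have valuations $1+v(\xi)+v(\eta)$ and $v(\rho)=v(\xi)+3v(\eta)$, which differ in parity. So $v(z-1)\le v(\rho)$, and $v(\log z)\le v(\rho)+e-1<d-1$.
\end{proof}

The second step is to see that the higher differences of $F$ are small. For $f\colon\Z\to\Z_2$, write $\Delta f(k)=f(k+1)-f(k)$ and $v(f)=\min_k v(f(k))$.

\begin{lemma}\label{differences}
For every $j\ge3$ we have $v(\Delta^jF)\ge d+2(j-3)$.
\end{lemma}

\begin{proof}
Put $u(k)=x_{1+hk}/x_h$ and $S=4B/x_h^3$. We have $v(x)\ge2\mu$, by Lemma \ref{types}(a) in type $2$ and because $3x^3=\xi\psi_2^2$ in type $3$. Hence $v(4B)=v(\psi_2^2-4x^3)\ge6\mu$. By \eqref{vx} and Lemma \ref{pattern}, $v(x_{1+hk})\ge2\mu$ and $v(x_h)=2\mu-2w_h$. Also $v(x-x_{h-1})=2\mu+w_h+w_2$, because $w_{h-2}=w_2$ in both types. Therefore
\begin{equation}\label{ubounds}
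v(u)\ge2w_h\ge3,\qquad v(S)\ge6w_h,\qquad v\bigl(u(0)-u(-1)\bigr)=d .
\end{equation}
The addition law gives $x_{n+h}+x_{n-h}=\bigl(2x_nx_h(x_n+x_h)+4B\bigr)/(x_n-x_h)^2$. In terms of $u$, this says
\begin{equation}\label{ode}
\Delta^2u(k-1)=\varphi(u(k)),\qquad \varphi(U)=\frac{S+6U^2-2U^3}{(1-U)^2}=\sum_{\ell\ge0}\varphi_\ell U^\ell .
\end{equation}
Here $\varphi_\ell\in\Z_2$, $\varphi_1=2S$ and $\varphi_2=6+3S$. So $v(\varphi_\ell)+3(\ell-1)\ge4$ for all $\ell\ge1$.

We claim that
\begin{equation}\label{claim}
v(\Delta^iu)\ge d+2(i-1)\qquad\text{for all } i\ge1 .
\end{equation}
By \eqref{ubounds} and \eqref{ode}, $v(\Delta^2u)\ge4w_h+1\ge d+2$. This is the case $i=2$, and with the last part of \eqref{ubounds} it gives the case $i=1$. Suppose that \eqref{claim} holds for $1\le i\le j$. Since $d\ge5$, we then have $v(\Delta^iu)\ge3+2i$ for $0\le i\le j$. By the product rule $\Delta(fg)(k)=\Delta f(k)\,g(k+1)+f(k)\,\Delta g(k)$, the sequence $\Delta^j(u^\ell)$ is a sum of products of shifts of $\Delta^{i_1}u,\dots,\Delta^{i_\ell}u$ with $i_1+\dots+i_\ell=j$. Apply \eqref{claim} to one factor of positive order and the bound $3+2i$ to the others. This gives
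\begin{equation}\label{powers}
v\bigl(\Delta^j(u^\ell)\bigr)\ge d+2(j-1)+3(\ell-1)\qquad(\ell\ge1).
\end{equation}
Applying $\Delta^j$ to \eqref{ode}, we get $v(\Delta^{j+2}u)\ge d+2(j-1)+4$, which is \eqref{claim} for $i=j+2$. By induction, \eqref{claim} holds for all $i\ge1$ and \eqref{powers} for all $j\ge1$.

By \eqref{rec}, for $n=1+hk$ the quotient $W_{n+h}W_{n-h}/W_n^2$ is a constant times $1-u(k)$. Hence
\[
\Delta^2F(k-1)=\text{constant}-\sum_{\ell\ge1}\frac{u(k)^\ell}{\ell}.
\]
Since $v(\ell)\le3(\ell-1)$, \eqref{powers} gives $v(\Delta^{j+2}F)\ge d+2(j-1)$ for all $j\ge1$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $k_1,k_2,k_3$ be distinct integers, and let $q\in\Q_2[X]$ be the polynomial of degree at most $2$ that agrees with $F$ at them. Then for every $k\in\Z$,
\[
F(k)-q(k)\in2^{d-1}(k-k_1)(k-k_2)(k-k_3)\,\Z_2 .
\]
\end{lemma}

\begin{proof}
Choose integers $a$ and $J$ such that $[a,a+J]$ contains $k,k_1,k_2,k_3$. By Newton's formula, $F$ agrees at the integers of this interval with the polynomial
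\[
\sum_{j=0}^{J}\frac{\Delta^jF(a)}{j!}\,(X-a)(X-a-1)\cdots(X-a-j+1).
\]
For $j\ge3$ we have $v(j!)\le2j-5$, so the $j$th term lies in $2^{d-1}\Z_2[X]$ by Lemma \ref{differences}. Divide the polynomial by the monic cubic $(X-k_1)(X-k_2)(X-k_3)$. The remainder is $q$. The terms with $j\le2$ do not contribute to the quotient, which therefore lies in $2^{d-1}\Z_2[X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $n\ge5$ and $[n]P$ is integral, then $n$ is prime to $6$ by Theorem \ref{main1}. Two such values of $n$, together with $n=1$, would give three distinct zeros of $F$. Lemma \ref{quadratic}, with $q=0$, would then make every value of $F$ divisible by $2^{d-1}$, contrary to Lemma \ref{notsmall}. So there is at most one such $n$. Any prime factor of it is also such a value, so $n$ is prime.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec5}

By Theorems \ref{main1} and \ref{main2}, it remains to show that the points in Table \ref{tab1} have no integral multiple $[n]P$ with $n=1+6k$ and $k\in\Z\setminus\{0\}$. For these points the prime $2$ has type $3$, so $h=6$, and such a multiple gives $F(k)=0$. Apply Lemma \ref{quadratic} with the nodes $-1,0,1$ and multiply by $2/k$. We obtain
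\begin{equation}\label{cong}
F(1)-F(-1)+\bigl(F(1)+F(-1)\bigr)k\equiv0\pmod{2^d}.
\end{equation}
Here $d=v(\rho)+3v(c^2+c+\rho)$, as in the proof of Lemma \ref{notsmall}. We compute $W_5$ and $W_7$ from \eqref{small} and $W_2^4=\alpha$, and then $F(\pm1)$ from $\log(1+4a)\equiv4a-8a^2\pmod{64}$. The results are in Table \ref{tab2}.

\begin{table}[ht]
\caption{The congruence \eqref{cong} for the points in Table \ref{tab1}.}\label{tab2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$B$ & $d$ & $W_5$ & $W_7$ & $F(-1),\ F(1)\bmod64$ & congruence \eqref{cong}\\
\hline
$80$ & $6$ & $-5$ & $-43$ & $-4,\ 12$ & $16+8k\equiv0\pmod{64}$\\
$-21168$ & $6$ & $-29$ & $-1651$ & $20,\ 4$ & $-16+24k\equiv0\pmod{64}$\\
$-13500$ & $5$ & $-61$ & $-2171$ & $-12,\ -4$ & $8-16k\equiv0\pmod{32}$\\
\hline
\end{tabular}
\end{table}

The last congruence has no solution. The first two give $k\equiv6\pmod8$, so that $n\equiv5\pmod{16}$. We exclude this class by a quadratic residue argument. By \eqref{double} and \eqref{small},
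\[
-\frac{\psi_8}{\psi_4\psi_2^{16}}=\rho(c^2+c+\rho)+(c+\rho)^2,
\]
which is $73/3^4$ for $B=80$ and $2521/27^4$ for $B=-21168$. Let $p$ be the prime $73$ or $2521$ accordingly. Then $E_B$ has good reduction at $p$, and $P$ has order $8$ modulo $p$. So $x_j\in\Z_p$ for odd $j$, while $x_8\notin\Z_p$. The equation of the curve shows that $x_8$ is a square in $\Q_p$, and hence so is $x_8-x_j$. By \eqref{rec}, $\psi_{j+8}\psi_{j-8}$ is a square in $\Q_p$ for every odd $j$.

It follows that $\psi_n/\psi_5$ is a square in $\Q_p$. So is $W_n/W_5$, because $24\mid n^2-1$ and $\lambda^{24}=(\alpha^3\gamma^4)^2$. Since $W_n=\pm1$ and $p\equiv1\pmod4$, the integer $|W_5|$ is a square modulo $p$. But by quadratic reciprocity
\[
\Bigl(\frac5{73}\Bigr)=\Bigl(\frac35\Bigr)=-1,\qquad \Bigl(\frac{29}{2521}\Bigr)=\Bigl(\frac{-2}{29}\Bigr)=-1 .
\]
This contradiction proves Theorem \ref{main3}. \qed

\section{Small multiples and curves of rank 1}\label{sec6}

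\subsection{$n=5,7$}
The proofs above needed no separate treatment of $[5]P$ and $[7]P$. The following proposition supplies what is missing from \cite[Theorem 1.1]{Gh}. The quadratic factor of $\psi_7$ is also used in \cite[Section 3.3]{Gh}, which follows Ingram \cite{Ing2}.

\begin{proposition}\label{57}
The point $[7]P$ is never integral. If $[5]P$ and two of $[2]P$, $[3]P$, $[4]P$ are integral, then $P=(6,\pm18)$ on $E_{108}$.
\end{proposition}

\begin{proof}
The polynomial $g=1-3\xi\eta=3(\xi-\frac12)^2+\frac14$ divides $c^3-c\rho-\rho^2$ in $\Z[\xi]$. Indeed, it is primitive, and at its roots $c=-1$ and $\rho$ is a primitive sixth root of unity. Suppose that $[7]P$ is integral. At a prime with $v(\xi)\ge0$ we have $v(c^3-c\rho-\rho^2)=w_7=0$, so $v(g)=0$. At the other primes $v(g)<0$. Thus $1/g\in\{1,2,3,4\}$, which leaves $\xi=\frac13$ or $\frac12$, since $\xi=0,1,\frac23$ belong to torsion points. Then $c^3-c\rho-\rho^2$ is $-43/81$ or $-41/256$, so $w_7>0$ at $43$ or $41$, a contradiction.

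In the second statement $[2]P$ is integral, so $|c+\rho|=|W_5/W_2^8|=\alpha^{-2}$. If $[4]P$ is integral, then $|c|=1/\alpha$ and $c+\rho=\pm c^2$. The minus sign gives $\psi_6=0$, and the plus sign gives $15\eta^2-12\eta+2=0$, which has no rational root. So $[3]P$ is integral, and the integer
\[
H=s^4(c+\rho)=s^4-12s^3+24s^2+72s-144=(s-3)^4-30(s-3)^2+45
\]
divides $s^4$. Its prime factors therefore divide $6$, and $H$ is never divisible by $27$ or $32$. So $H\mid144$, which forces $|s-3|\in\{1,3\}$. Hence $s=4$, the value belonging to $(6,\pm18)$ on $E_{108}$.
\end{proof}

For this last point $(x_2,x_3,x_5)=(-3,-2,366)$. Thus an integral multiple with $n>5$ has $n$ prime and at least $11$, and the points with three integral multiples in the range $1<n<11$ are this one and those of Table \ref{tab1}. We do not reprove the complete determination in \cite{Gh} of the points with $[5]P$ integral.

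\begin{remark}
Two integral multiples occur infinitely often. One of the families in \cite[Section 3.4]{Gh} is
\[
P=\bigl(k(12k-2),\,3k^2(12k-2)\bigr),\qquad B=k^3(12k-2)^2(2-3k)\qquad(k\ge1).
\]
Here $s=12k$, so $x_2$ and $x_3$ are integers by \eqref{x2x3}, and $P$ has infinite order. The number $B$ is sixth-power-free whenever $k(6k-1)(3k-2)$ is square-free, and the square-free sieve gives infinitely many such $k$.
\end{remark}

\subsection{Torsion-free curves of rank 1}
Applying Theorem \ref{main3} to a generator gives the bound of \cite[Section 6.1]{Gh}.

\begin{corollary}
If $E_B(\Q)\cong\Z$, then $E_B$ has at most eight integral points.
\end{corollary}

The argument of Section \ref{sec4} counts the zeros of $F$ but does not bound their size. It leaves open whether $[n]P$ can be integral for a prime $n\ge11$.

\end{document}
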